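\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Stochastic duality forces Hecke symmetry in exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the few-particle dualities of finite-range multi-species exclusion processes on the integer lattice, with no ansatz for the duality function or for the dual process. We assume that the exchanges of longest range have positive rates, and that observables depend on a half-line. A non-constant duality function then exists only if the process projects onto the nearest-neighbour multi-species ASEP or onto a symmetric exclusion process, and every duality function is a superposition of explicit local ones.
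\end{abstract}

\section{Introduction}

\subsection{Background}

A Markov duality is useful when it trades a system of many particles for a system of few. In the symmetric exclusion process, the $K$-point correlation functions evolve like $K$ particles \cite{Spitzer,Liggett}. In the nearest-neighbour asymmetric simple exclusion process (ASEP) the same happens after passing to exponentials of the height function. This was found by G\"artner \cite{Gartner} for $K=1$ and by Sch\"utz \cite{Schutz97} for all $K$, and it underlies the results of \cite{BG,IS,BCS} on the Kardar--Parisi--Zhang class. Dualities of the multi-species ASEP (mASEP) were derived from quantum groups in \cite{BS15,BS18,Kuan16,Kuan18}, and from the deformed Knizhnik--Zamolodchikov equations by Chen, de Gier and Wheeler \cite{CGW}.

These constructions give {\it local} dualities, which hold bond by bond and reflect the Hecke algebra spanned by products of local generators. But a duality need only hold for the sum of the local generators, and such {\it global} dualities do occur \cite{BCS}, \cite[Section 7]{CGW}. As noted in \cite[Section 2.4]{CGW}, there is no evident reason why all of them should be accessible from local ones. Nor is it evident that a process without Hecke symmetry has none. For example, no exact analogue of G\"artner's transformation is known for asymmetric exclusion with longer jumps, and an approximate one is used in \cite{DT}.

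Earlier classification results start from an ansatz. One prescribes the observables, such as products of occupation numbers, and solves for the rates \cite{Schutz95,MB}; or asks for a self-duality which factorizes over sites \cite{RS}; or imposes an algebraic structure from the outset \cite{PPTWZ}. None of this excludes a duality of a form which has not yet been guessed.

In this paper we remove the ansatz. We ask for which rates, and for which observables, the hierarchy of evolution equations generated by the observable involves a bounded number of points. We show that this happens only in the presence of Hecke symmetry, and that the local dualities then account for everything.

\subsection{Exclusion processes and closed hierarchies}

Let $S$ be a finite set of species, one of which is denoted by $0$ and represents an empty site. Let $\mathbb{A}$ be the set of configurations $\nu\in S^{\Z}$ with finitely many non-zero entries, and write $\nu^{x,y}$ for $\nu$ with the entries at $x$ and $y$ interchanged. Fix a range $R\geq1$ and rates $g_k(a,b)\geq0$ for $1\leq k\leq R$ and $a,b\in S$, with $g_k(a,a)=0$. We study the generator
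\begin{align}
L=\sum_{0<y-x\leq R}L_{x,y},\qquad
L_{x,y}f(\nu)=g_{y-x}(\nu_x,\nu_y)\Big(f(\nu^{x,y})-f(\nu)\Big).
\end{align}
Unless stated otherwise we assume that
\begin{align}\label{positive}
g_R(a,b)>0\quad\text{for all } a\neq b .
\end{align}

Let $\O_x$ be the space of all functions $\mathbb{A}\to\C$ which depend only on the sites $\leq x$. An {\it observable} is an element of some $\O_x$. Examples are local functions, matrix products ending at a given site, and functions of finitely many of the {\it heights} $h_a(x)=\#\{y\leq x:\nu_y=a\}$, $a\neq0$. Put $\nabla_xf(\nu)=f(\nu^{x,x+1})-f(\nu)$. A finite set $A\subset\Z$ is {\it $\rho$-separated} if its elements are at mutual distance at least $\rho$. We always take $\rho\geq2$, so that $\nabla_A=\prod_{x\in A}\nabla_x$ is a product of commuting operators.

\begin{defn}
A function $f$ is {\it $(K,\rho)$-body} if $\nabla_Af=0$ for every $\rho$-separated set $A$ of size $K+1$. An observable $f$ {\it closes at level $K$} if, for some $\rho$, all the functions $L^nf$, $n\geq0$, are $(K,\rho)$-body.
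\end{defn}

The interchange in $\nabla_x$ alters the heights at $x$ only. Hence a function of the heights within distance $r$ of $K$ given sites is $(K,2r+2)$-body, and so is any sum of such functions. This is how the duality function of a $K$-particle dual depends on $\nu$. Accordingly, let $\mathbb{B}$ be any set and $m$ any matrix on $\mathbb{B}$ with finitely many non-zero entries in each row. We call $\psi:\mathbb{A}\times\mathbb{B}\to\C$ a {\it $K$-body duality} if, for some $\rho$, every $\psi(\cdot,b)$ is a $(K,\rho)$-body observable and
\begin{align}\label{dual}
L\psi(\cdot,b)=\sum_{b'\in\mathbb{B}}m(b,b')\,\psi(\cdot,b').
\end{align}
Every $\psi(\cdot,b)$ then closes at level $K$. Note that only the full generator $L$ enters these definitions.

\subsection{Hecke colourings}

\begin{defn}
A {\it Hecke colouring} is a map $\pi$ from $S$ onto an interval $I\subset\Z$, with $\pi(0)=0$, for which there are constants $p_k,q_k$ such that
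\begin{align*}
g_k(a,b)=p_k\ \text{ if }\pi(a)<\pi(b),\qquad g_k(a,b)=q_k\ \text{ if }\pi(a)>\pi(b),
\end{align*}
and such that either $R=1$, or $p_k=q_k$ for all $k$. We put $t=q_R/p_R$.
\end{defn}

The constant map is always a Hecke colouring (take $t=1$). Under any Hecke colouring, the projection $\bar\nu=\pi(\nu)$ is a Markov process. It is the mASEP with asymmetry $t$ if $R=1$, and a symmetric multi-species exclusion process otherwise. We denote its generator by $\bar L=\sum\bar L_{x,y}$, and the matrix entries of $\bar L$ by $\bar\ell(\mu,\mu')$.

For a colour $c\neq0$, let $\iota_c(a)$ be the indicator of $a/c\geq1$, and define
\begin{align}
N_c(x)=\sgn(c)\sum_{y\leq x}\iota_c(\bar\nu_y),\qquad
Y_c(x)=\iota_c(\bar\nu_x)\,t^{N_c(x-1)-\sgn(c)x}.
\end{align}
For a configuration of colours $\mu$, with $|\mu|<\infty$ non-zero entries, set
\begin{align}\label{D}
D(\nu,\mu)=t^{-\chi(\mu)}\prod_{x:\,\mu_x\neq0}Y_{\mu_x}(x),\qquad
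\chi(\mu)=\#\{x<y:\mu_x>0>\mu_y\}.
\end{align}
For two colours this is Sch\"utz's duality function, which is recovered from the Knizhnik--Zamolodchikov equations in \cite[Section 5]{CGW}. For more colours, functions of this form are due to Belitsky--Sch\"utz and Kuan \cite{BS15,BS18,Kuan16,Kuan18}. We call a function $\kappa(\mu)$ {\it one-sided} if there is a site $x$ such that $\kappa(\mu)=0$ whenever $\mu$ has a particle to the right of $x$.

\subsection{Main results}

From now on $\pi$ is a Hecke colouring with the largest possible number of colours.

\begin{thm}\label{main}
An observable $f$ closes at level $K$ if and only if
\begin{align}\label{super}
f=\sum_{|\mu|\leq K}\kappa(\mu)D(\cdot,\mu)
\end{align}
for some one-sided function $\kappa$, which is then unique. In particular, if the only Hecke colouring is the constant one, then no non-constant observable closes at any level.
\end{thm}

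The sum in \eqref{super} is finite at each $\nu$. The first consequence is that every global duality factors through the local duality \eqref{D}.

\begin{cor}\label{cor:dual}
The $K$-body dualities between $L$ and $m$ are precisely the functions
\begin{align*}
\psi(\nu,b)=\sum_{|\mu|\leq K}D(\nu,\mu)\,\kappa(\mu,b),
\end{align*}
where each $\kappa(\cdot,b)$ is one-sided and $\kappa$ intertwines $m$ with the coloured process of at most $K$ particles:
\begin{align}\label{intertwine}
\sum_{\mu'}\kappa(\mu',b)\,\bar\ell(\mu',\mu)=\sum_{b'}m(b,b')\,\kappa(\mu,b').
\end{align}
\end{cor}

The second is that G\"artner's transformation is the only way to close the hierarchy for the height function. Put $Z_c(x)=t^{N_c(x)}$ if $t\neq1$, and $Z_c(x)=N_c(x)$ if $t=1$.

\begin{cor}\label{cor:poly}
A function of finitely many heights closes at level $K$ if and only if it is a polynomial of degree at most $K$ in the variables $Z_c(x)$.
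\end{cor}

For a single species, \eqref{positive} can be dropped except in one case.

\begin{cor}\label{cor:single}
Consider a single-species exclusion process on $\Z$ with translation-invariant jump rates of finite range, other than the totally asymmetric nearest-neighbour process. It has a non-constant observable which closes at some level if and only if it is symmetric or nearest-neighbour.
\end{cor}

\begin{remark}
By reflection, the same results hold for observables which depend on a right half-line. We do not classify functions which depend on the whole line, nor multi-species processes which violate \eqref{positive}. The bound $K$ cannot be omitted, since every reversible process is dual to itself through a diagonal function.
\end{remark}

\subsection{Outline of the method}

The dependence of $L^nf$ on the configuration spreads at speed $R$, and we study it within a bounded distance of this front. Section \ref{se:local} checks that \eqref{D} is a local duality. In Section \ref{se:hecke} we treat observables which depend only on colours. There the front detaches as one dual particle and leaves behind an observable which closes at a lower level.

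The main work is to show that an observable which closes cannot distinguish two species of the same colour. If it does, this information is carried by a front of its own, which can leave only boundedly many traces behind it. In Section \ref{se:flat} we use up all these traces and pass to a limit, obtaining a front which sees the particles it has passed only through their numbers. In Section \ref{se:refine} we scatter this front off a single particle. The outcome is that $\pi$ can be refined, contrary to its choice.

Examining the terms of longest range is a device familiar from proofs that a spin chain has no local conserved quantities \cite{Shiraishi}. The evolution equation in Section \ref{ssec:tag} is a linear version of the motion of a second-class particle, and the calculation in Section \ref{ssec:nn} is in the spirit of the two-body coordinate Bethe Ansatz.

\subsection{Notation and conventions}

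We write $e_a$, $a\in S$, for the standard basis of $\Z^S$, and $|H|$ for the sum of the entries of $H\in\Z^S$. The {\it content} of a word $u$ is $e_u=\sum_ie_{u_i}$. Sums over a displacement $k$ run over $0<|k|\leq R$. Note that $L\O_x\subset\O_{x+R}$, and that $\bigcap_x\O_x$ consists of the constants. We will also use the fact that
\begin{align}\label{end}
F\in\O_y\setminus\O_{y-1}\implies\nabla_yF\neq0,
\end{align}
which holds because the entry at $y+1$ can be chosen freely.

\section{Local duality}\label{se:local}

In this section we prove the easy half of Theorem \ref{main}. The following relation is known in essence, and we verify it in our normalization.

\begin{prop}\label{prop:local}
For all $0<y-x\leq R$ we have $L_{x,y}[D(\cdot,\mu)](\nu)=\bar L_{x,y}[D(\nu,\cdot)](\mu)$.
\end{prop}

\begin{proof}
If $t=1$, each side is $p_{y-x}$ times the change in $D$ under the interchange of $x$ and $y$ in one argument. These changes agree, since $D$ is invariant under the interchange in both arguments.

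Now let $R=1$, so that $q_1=tp_1$. Write $(a,b)$ and $(c,d)$ for the entries of $\bar\nu$ and $\mu$ at the sites $x,x+1$, and put $\iota_0=1$. Up to a factor which is invariant under both interchanges, $D$ equals
\begin{align*}
F_{cd}(a,b)=\iota_c(a)\,\iota_d(b)\,t^{\sgn(d)(\iota_d(a)-1)-\mathbf{1}_{c>0>d}}.
\end{align*}
If $c=d$ this is symmetric in $(a,b)$, and both sides vanish. For $c>d$, let $\Gamma$ be the set of pairs $(a,b)$ with $\iota_c(a)\iota_d(b)=1$ and $\iota_c(b)\iota_d(a)=0$. Inspection of the cases $d\geq0$, $c>0>d$ and $c\leq0$ shows that $a>b$ on $\Gamma$, and that
\begin{align*}
(F_{cd},F_{dc})(a,b)=
\begin{cases}(\theta t,0),&(a,b)\in\Gamma,\\ (0,\theta),&(b,a)\in\Gamma,\end{cases}
\end{align*}
where $\theta=t^{-1}$ if $c>0$ and $\theta=1$ otherwise. On all other pairs $F_{cd}$ and $F_{dc}$ are equal, and are symmetric in $(a,b)$. It follows that $L_{x,x+1}F_{cd}=q_1(F_{dc}-F_{cd})$ and $L_{x,x+1}F_{dc}=p_1(F_{cd}-F_{dc})$, as required.
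\end{proof}

\begin{cor}\label{cor:easy}
Every function of the form \eqref{super} closes at level $K$, and determines its coefficients $\kappa$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:local}, $L$ preserves the space of functions \eqref{super}. The factor $Y_c(x)$ is affected only by $\nabla_{x-1}$ and $\nabla_x$. So if $A$ is $2$-separated and $|A|>|\mu|$, some element of $A$ affects no factor of $D(\cdot,\mu)$. Hence all the functions \eqref{super} are $(K,2)$-body. Uniqueness follows from triangularity: $D(\nu,\bar\nu)\neq0$, while $D(\nu,\mu)=0$ unless each $\mu_x$ lies weakly between $0$ and $\bar\nu_x$.
\end{proof}

\section{Observables which depend only on colours}\label{se:hecke}

Here we prove Theorem \ref{main} for functions of $\bar\nu$. The projection commutes with the generators and with each $\nabla_x$, so throughout this section we may take $S=I$ and $L=\bar L$.

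\subsection{Expansion by the last site}

The functions $1$ and $Y_c(y)$, $c\neq0$, form a basis of $\O_y$ over $\O_{y-1}$, and $Y_c(y)$ vanishes when the site $y$ is empty. Every observable therefore has a unique expansion
\begin{align}\label{expand}
F=\text{const}+\sum_{y}\sum_{c\neq0}F_{y,c}\,Y_c(y),\qquad F_{y,c}\in\O_{y-1},
\end{align}
and $F\in\O_b$ exactly when $F_{y,c}=0$ for all $y>b$.

Let $\alpha_{c,k}$ be the rate at which a lone particle of colour $c$ jumps by $k$, so that $\alpha_{c,R}>0$. Suppose that $B\in\O_x$ and $x<y$. Only $L_{y,y+R}$ can create a dependence of $L(BY_c(y))$ on the site $y+R$. By the one-particle case of Proposition \ref{prop:local},
\begin{align}\label{lead}
L\big(BY_c(y)\big)\equiv\alpha_{c,R}\,B\,Y_c(y+R)\pmod{\O_{y+R-1}}.
\end{align}
If $y>x+R$ then no exchange affects both factors, and we have the exact formula
\begin{align}\label{leibniz}
L\big(BY_c(y)\big)=(LB)\,Y_c(y)+B\sum_k\alpha_{c,k}\big(Y_c(y+k)-Y_c(y)\big).
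\end{align}

\subsection{Removing one dual particle}

\begin{prop}\label{prop:emit}
If $f\in\O_b$ closes at level $K\geq1$, then each $f_{b,c}$ closes at level $K-1$.
\end{prop}

\begin{proof}
Let $B^n_{y,c}$ be the coefficients in the expansion \eqref{expand} of $L^nf$, and call $\ell=b+Rn-y$ the {\it lag} of $B^n_{y,c}$. Coefficients of negative lag vanish, and \eqref{lead} gives
\begin{align}\label{lagzero}
B^n_{b+Rn,c}=\alpha_{c,R}^n\,f_{b,c}.
\end{align}

We claim that every coefficient of lag $\ell$ lies in $\O_{b+2R\ell}$. This is clear for $n=0$. Take a term $BY_c(y)$ of lag $\ell$, with $B\in\O_x$ and $x=\min(b+2R\ell,y-1)$, and apply $L$. By \eqref{lead} we obtain a multiple of $B$ at lag $\ell$, together with terms of larger lag. The coefficients of the latter lie in $\O_{x+2R}$: this follows from \eqref{leibniz} if $y>x+R$, and from $\O_{y+R-1}\subset\O_{x+2R}$ otherwise. The claim follows by induction on $n$.

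Fix $J\geq0$ and put $x=b+2RJ$. Let $\rho$ be a separation with which $f$ closes, and let $n$ be so large that $b+Rn-J>x+R+\rho$. We make two observations about the coefficients of lag at most $J$, all of which lie in $\O_x$.

{\bf (a)} They are $(K-1,\rho)$-body. Indeed, let $A$ be $\rho$-separated of size $K$. We may assume $A\subset(-\infty,x]$, since otherwise $\nabla_A$ annihilates $\O_x$. Then the coefficients of $\nabla_AL^nf$ at lag at most $J$ are the functions $\nabla_AB^n_{y,c}$. If one of them is non-zero, choose one with $y$ maximal. By \eqref{end} we have $\nabla_y\nabla_AL^nf\neq0$. This is impossible, because $A\cup\{y\}$ is $\rho$-separated.

{\bf (b)} Equation \eqref{leibniz} applies to them. So if $B^n_{y,c}$ has lag at most $J-R$, then
\begin{align*}
LB^n_{y,c}=B^{n+1}_{y,c}-\sum_k\alpha_{c,k}\big(B^n_{y-k,c}-B^n_{y,c}\big).
\end{align*}
Each term on the right has lag at most $R$ more than that of $B^n_{y,c}$.

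Given $i\geq0$, take $J=Ri$ and $n$ as above. By \eqref{lagzero} and $i$ applications of (b), $L^if_{b,c}$ is a linear combination of coefficients $B^{n'}_{y,c}$ with $n'\geq n$ and lag at most $J$. By (a), it is $(K-1,\rho)$-body.
\end{proof}

\begin{prop}\label{prop:hecke}
If $f\in\O_b$ depends only on colours and closes at level $K$, then it has the form \eqref{super}, with all particles of $\mu$ at sites $\leq b$.
\end{prop}

\begin{proof}
For $K=0$, \eqref{end} shows that $f$ is constant. Let $K\geq1$. By Proposition \ref{prop:emit} and induction, $f_{b,c}$ has the stated form with $(K-1,b-1)$ in place of $(K,b)$. Hence $\sum_cf_{b,c}Y_c(b)$ has the stated form, and it closes at level $K$ by Corollary \ref{cor:easy}. Subtracting it from $f$ leaves an element of $\O_{b-1}$ which closes at level $K$. Repeating the argument, we treat each term of \eqref{expand} in turn.
\end{proof}

\section{From closed hierarchies to flat functions}\label{se:flat}

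We return to general rates. In this section and the next we fix a colour class $C\subset S$ with at least two elements, and we study how an observable distinguishes the species in $C$.

\subsection{Evolution of a tagged site}\label{ssec:tag}

Let $V$ be the space of functions $C\to\C$ modulo constants. For $a,b\in C$, define the linear form $\lambda_{ab}(\phi)=\phi(b)-\phi(a)$ on $V$. Given a function $F$ on $\mathbb{A}$, let $\delta_zF(\nu)\in V$ be the class of the map
\begin{align*}
b\mapsto F(\nu\text{ with the entry at $z$ replaced by $b$}).
\end{align*}
It does not depend on $\nu_z$, and we call $z$ the {\it tagged site}.

Let $r_k(a,b)$ be the rate at which $b$ is exchanged with an $a$ lying at displacement $k$ from it. Thus $r_k(a,b)=g_k(b,a)$ for $k>0$, and $r_k(a,b)=g_{-k}(a,b)$ for $k<0$. Define operators on $V$ by
\begin{align*}
(W_{k,a}\phi)(b)=\begin{cases}r_k(a,b)\big(\phi(b)-\phi(a)\big),&a\in C,\\ r_k(a,b)\,\phi(b),&a\notin C.\end{cases}
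\end{align*}
In the second case $r_k(a,b)$ is independent of $b\in C$, so $W_{k,a}$ is a scalar. In the first case
\begin{align}\label{eigen}
\lambda_{ab}W_{k,a}=r_k(a,b)\,\lambda_{ab},\qquad b\in C.
\end{align}
By \eqref{positive}, the operators $W_a:=W_{-R,a}$ are therefore invertible.

For a family $\Phi=(\Phi_z)_{z\in\Z}$ of $V$-valued functions, with $\Phi_z$ independent of $\nu_z$, put
\begin{align}\label{Lambda}
(\Lambda\Phi)_z(\nu)=\sum_{x\neq z,\ y>z}L_{x,y}\Phi_z(\nu)+\sum_kW_{k,\nu_{z+k}}\Big(\Phi_{z+k}(\nu^{z,z+k})-\Phi_z(\nu)\Big).
\end{align}

\begin{lem}\label{lem:tag}
For every function $F$,
\begin{align}\label{tag}
\delta_zLF=\sum_{x<y<z}L_{x,y}\,\delta_zF+(\Lambda\,\delta F)_z .
\end{align}
In particular, if $\delta_yF=0$ for all $y>z$, then $\delta_yLF=0$ for all $y>z+R$, and
\begin{align}\label{prop}
\delta_{z+R}LF(\nu)=W_{\nu_z}\,\delta_zF(\nu^{z,z+R}).
\end{align}
\end{lem}

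\begin{proof}
Exchanges which do not involve $z$ commute with $\delta_z$. Consider the exchange of $z$ with $z+k$, and put $a=\nu_{z+k}$. Write $F(b,a)$ for the value of $F$ with $b$ at $z$ and $a$ at $z+k$. As a function of $b\in C$, this exchange contributes $r_k(a,b)\phi(b)$, where $\phi(b)=F(a,b)-F(b,a)$. The class of $\phi$ in $V$ is $\delta_{z+k}F(\nu^{z,z+k})-\delta_zF(\nu)$, and $\phi(a)=0$ if $a\in C$. So the contribution is $W_{k,a}\phi$. This proves \eqref{tag}, and the rest follows from it.
\end{proof}

\subsection{Flat functions}

We now consider families which see the entries to the left of the tagged site only through their content. Such a family is written as a function $\Phi(H,w)\in V$. Here $H\in\Z^S$ is the content on the left, measured from an arbitrary origin, the tagged site is $z=|H|$, and $w=w_1w_2\cdots$ is the word to its right. We call $\Phi$ {\it admissible} if there is an integer $d$ such that $\Phi(H,w)$ vanishes for $|H|>d$, and depends only on those $w_i$ with $|H|+i\leq d$.

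Formula \eqref{Lambda} makes sense for an admissible $\Phi$. The result $\Lambda\Phi(H,u,w)$ depends in general also on the word $u\in S^R$ just to the left of the tagged site, whose letters are counted in $H$.

\begin{defn}
A function $\Phi$ is {\it flat} if there are admissible functions $\Phi=\Phi^0,\Phi^1,\dots$ such that $\Lambda\Phi^i(H,u,w)=\Phi^{i+1}(H,w)$ for all $i,H,u,w$. We denote the space of flat functions by $\U$.
\end{defn}

The space $\U$ carries the commuting operators $\Lambda$ and $X_a^{\pm1}$, $a\in S$, where
\begin{align*}
(X_a\Phi)(H,w)=\Phi(H+e_a,w).
\end{align*}

\subsection{Existence of a flat function}

We say that an operator is {\it supported up to $x$} if it acts on the dependence on the sites $\leq x$, treating the other entries as parameters. Such an operator commutes with $\nabla_y$ and $\delta_y$ for $y>x$, and its commutator with $L$ is supported up to $x+R$.

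\begin{lem}\label{lem:comm}
Let $A$ be $(R+2)$-separated. Then $L\nabla_A-\nabla_AL$ is a finite sum of operators $\mathsf{O}\nabla_{A'}$, where $A'$ is obtained from $A$ by moving one element by at most $R$, and $\mathsf{O}$ is supported up to $\max A+R+1$.
\end{lem}

\begin{proof}
The operator $L_{x,y}$ commutes with $\nabla_A$ unless $\{x,y\}$ meets $\{v,v+1\}$ for some $v\in A$. In that case $[x,y]\subset[v-R,v+R+1]$, and this interval avoids the other pairs of sites given by $A$. Write the transposition of $x$ and $y$ as a product of adjacent ones and telescope. This gives $L_{x,y}=\sum_{x\leq v'<y}\mathsf{O}_{v'}\nabla_{v'}$, with $\mathsf{O}_{v'}$ acting on the sites in $[x,y]$. Hence both $L_{x,y}\nabla_A$ and $\nabla_AL_{x,y}=\nabla_vL_{x,y}\nabla_{A\setminus\{v\}}$ have the required form.
\end{proof}

\begin{thm}\label{thm:flat}
Suppose that an observable $f$ closes at some level $K$, and that $\delta_zf\neq0$ for some $z$. Then $\U\neq0$.
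\end{thm}

\begin{proof}
Let $f\in\O_b$, and let $z_0\leq b$ be the largest site with $\delta_{z_0}f\neq0$. We proceed in four steps.

\smallskip
{\bf 1.} {\it An extremal choice.} A {\it witness of type $(m,j,\rho)$} is a triple $(n,A,z)$, where $A\subset(-\infty,z-2]$ is a $\rho$-separated set of size $m$, such that
\begin{align*}
z\geq z_0+Rn-j,\qquad\delta_z\nabla_AL^nf\neq0.
\end{align*}
Call $(m,j)$ {\it persistent} if witnesses of type $(m,j,\rho)$ exist for every $\rho$. The triple $(0,\emptyset,z_0)$ shows that $(0,0)$ is persistent. A persistent pair has $j\geq0$ by Lemma \ref{lem:tag}, and $m\leq K$ because $f$ closes at level $K$. Choose a persistent pair with $m$ maximal and, for that $m$, with $j$ minimal. Then:
\begin{itemize}
\item[(i)] for some $\rho_0$, there is no witness of type $(m,j-1,\rho_0)$;
\item[(ii)] for each $j'$, there is no witness of type $(m+1,j',\rho)$ once $\rho$ is large.
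\end{itemize}

\smallskip
{\bf 2.} {\it Moving the tagged site away from $A$.} Let $(n,A,z)$ be a witness of type $(m,j,\rho)$ with $\rho\geq\rho_0+R$, and put $G=\nabla_AL^nf$. By (i), $\delta_yG=0$ for $y>z$. Also by (i), $\delta_{z+R}\nabla_{A'}L^nf=0$ for each set $A'$ of Lemma \ref{lem:comm}. The operators $\mathsf{O}$ in that lemma commute with $\delta_{z+R}$, so \eqref{prop} gives
\begin{align*}
\delta_{z+R}\nabla_AL^{n+1}f(\nu)=\delta_{z+R}LG(\nu)=W_{\nu_z}\,\delta_zG(\nu^{z,z+R}).
\end{align*}
Since $W_{\nu_z}$ is invertible, $(n+1,A,z+R)$ is a witness of the same type. By iteration,
\begin{align}\label{iterate}
\delta_{z+RN}\nabla_AL^{n+N}f(\nu)=W_{\nu_{z+R(N-1)}}\cdots W_{\nu_{z+R}}W_{\nu_z}\,\delta_zG(\nu'),
\end{align}
where $\nu'$ is obtained from $\nu$ by shifting the entries at $z,z+R,\dots,z+RN$ cyclically to the right.

Put $d=b-z_0+j$. Then $G\in\O_{b+Rn}\subset\O_{z+d}$. So when $RN>d$, the non-vanishing of \eqref{iterate} depends only on the entries of $\nu$ at the sites $\leq z+d$. Take $x_\rho=z+d+\rho$, and $z_\rho=z+RN$ with $N$ large. For every large $\rho$ we obtain:
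\begin{itemize}
\item a witness $(n_\rho,A_\rho,z_\rho)$ of type $(m,j,\rho)$, with $G_\rho:=\nabla_{A_\rho}L^{n_\rho}f\in\O_{z_\rho+d}$;
\item a site $x_\rho$ with $A_\rho\subset(-\infty,x_\rho-\rho]$ and $z_\rho>x_\rho+\rho|S|$;
\item a configuration $\zeta_\rho$ such that $\delta_{z_\rho}G_\rho(\nu)\neq0$ whenever $\nu$ agrees with $\zeta_\rho$ up to $x_\rho$.
\end{itemize}

\smallskip
{\bf 3.} {\it No further traces are left.} Fix $i,J\geq0$. We claim that for all large $\rho$,
\begin{align}\label{notrace}
\nabla_y\,\delta_zL^iG_\rho=0\qquad\text{whenever}\quad x_\rho-R\leq y\leq z-2,\quad z\geq z_\rho-J.
\end{align}
By Lemma \ref{lem:comm} and induction on $i$, the function $L^iG_\rho$ is a finite sum of terms $\mathsf{O}\nabla_{A'}L^nf$. Here $n\leq n_\rho+i$, the set $A'$ is obtained from $A_\rho$ by $i$ moves of length at most $R$, and $\mathsf{O}$ is supported up to $x_\rho-\rho+Ri+1$. For large $\rho$, the operator $\mathsf{O}$ commutes with $\nabla_y\delta_z$. If $\nabla_y\delta_z\nabla_{A'}L^nf$ were non-zero, then $(n,A'\cup\{y\},z)$ would be a witness of type $(m+1,\,j+Ri+J,\,\rho-Ri-R)$. This contradicts (ii), and \eqref{notrace} follows.

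\smallskip
{\bf 4.} {\it Passage to the limit.} Let $L^-_\rho$ be the sum of the $L_{x,y}$ with $x<y\leq x_\rho$, and define families
\begin{align*}
\Theta^i_{\rho,z}=\sum_{l=0}^i\binom{i}{l}(-L_\rho^-)^{i-l}\,\delta_zL^lG_\rho .
\end{align*}
Fix $i$, let $z-z_\rho$ range over a bounded set, and let $\rho$ be large. By \eqref{notrace}, $\Theta^i_{\rho,z}$ is invariant under permutations of the sites strictly between $x_\rho$ and $z$. Again by \eqref{notrace}, the exchanges with $x_\rho<y<z$ drop out of \eqref{tag}, so that
\begin{align*}
\delta_zL^{l+1}G_\rho-L_\rho^-\,\delta_zL^lG_\rho=(\Lambda\,\delta L^lG_\rho)_z,\qquad l\leq i.
\end{align*}
The right hand side involves only sites $\geq z-R$ through $\Lambda$, so $\Lambda$ commutes with $L^-_\rho$ here. Pascal's rule now gives
\begin{align}\label{Theta}
\Theta^{i+1}_{\rho,z}=(\Lambda\Theta^i_\rho)_z .
\end{align}

Choose $M_\rho\in\Z^S$ with all entries at least $\rho$ and with $|M_\rho|=z_\rho-x_\rho-1$. Given $(H,w)$ and large $\rho$, evaluate $\Theta^i_{\rho,z}$ at $z=z_\rho+|H|$ on a configuration of the following kind: it agrees with $\zeta_\rho$ up to $x_\rho$, it has content $M_\rho+H$ strictly between $x_\rho$ and $z$, and it continues with $w$ after $z$. Call the value $\theta^i_\rho(H,w)\in V$. It does not depend on the order of the middle letters. It vanishes for $|H|>d+Ri$, and depends only on those $w_l$ with $|H|+l\leq d+Ri$; in particular it is defined for all infinite words $w$.

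By Step 2, $\theta^0_\rho(0,0^\infty)\neq0$ for all large $\rho$, so one coordinate of this sequence is non-zero infinitely often. Choose a linear functional on complex sequences which vanishes on all eventually zero sequences, but not on that coordinate. Applying it to the coordinates of $\theta^i_\rho(H,w)$ defines admissible functions $\Phi^i(H,w)$, with $\Phi^0\neq0$. For large $\rho$, any word $u\in S^R$ can be placed just to the left of the tagged site. Each instance of \eqref{Theta} is then a finite linear relation with coefficients independent of $\rho$. Hence $\Lambda\Phi^i(H,u,w)=\Phi^{i+1}(H,w)$ for all $u$, and $\Phi^0$ is flat.
\end{proof}

\section{Flat functions refine the colouring}\label{se:refine}

The aim of this section is to prove the following statement, which completes the proof of Theorem \ref{main}.

\begin{thm}\label{thm:refine}
If $\U\neq0$, then $C$ can be split into two colours so that the result is again a Hecke colouring.
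\end{thm}

\subsection{Dispersion relations}

The {\it degree} of a non-zero function of $H$, or of $(H,w)$, is the largest value of $|H|$ on its support. All the functions below have finite degree, and we put $\deg0=-\infty$. Since $X_a$ lowers the degree by exactly one,
\begin{align}\label{free}
\text{a non-zero Laurent polynomial in a single $X_a$ acts injectively.}
\end{align}

\begin{lem}\label{lem:top}
Let $0\neq\Phi\in\U$. Then $\Lambda^N\Phi$ has degree $\deg\Phi+RN$. For large $N$, its values in this degree do not depend on $w$.
\end{lem}

\begin{proof}
By \eqref{Lambda}, the degree is at most $\deg\Phi+RN$. Let $|H|=\deg\Phi$ and $u=u_0\cdots u_{RN-1}$. As in \eqref{iterate},
\begin{align*}
\Lambda^N\Phi(H+e_u,w)=W_{u_{R(N-1)}}\cdots W_{u_R}W_{u_0}\,\Phi(H,u'w),
\end{align*}
where $u'$ is obtained from $u$ by a fixed permutation of its letters. The $W_a$ are invertible, and by admissibility $\Phi(H,u'w)$ is independent of $w$ for large $N$.
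\end{proof}

For $a\in S$ and $b\in C\setminus\{a\}$, introduce the Laurent polynomial
\begin{align*}
\epsilon_{ab}(X)=\sum_kr_k(a,b)\,(X^k-1),
\end{align*}
which determines all the rates between $a$ and $b$. If $a\notin C$ it is independent of $b$, and we write it as $\epsilon_a$. Evaluating \eqref{Lambda} with all letters equal to $a$, we find that for $\Phi\in\U$,
\begin{align}\label{pure}
\Lambda\Phi(\cdot,a^\infty)=\sum_kW_{k,a}(X_a^k-1)\,\Phi(\cdot,a^\infty).
\end{align}

\begin{lem}\label{lem:outside}
If $a\notin C$, then $\Lambda=\epsilon_a(X_a)$ on $\U$.
\end{lem}

\begin{proof}
Let $\Phi\in\U$ and $\Phi'=(\Lambda-\epsilon_a(X_a))\Phi$. By \eqref{pure}, $\Phi'(\cdot,a^\infty)=0$, and hence $\Lambda^N\Phi'(\cdot,a^\infty)=0$ for all $N$. By Lemma \ref{lem:top}, this forces $\Phi'=0$.
\end{proof}

For distinct $a,b\in C$ put $\res_{ab}\Phi=\lambda_{ab}\Phi(\cdot,a^\infty)$. By \eqref{eigen} and \eqref{pure},
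\begin{align}\label{res}
\res_{ab}\Lambda\Phi=\epsilon_{ab}(X_a)\res_{ab}\Phi .
\end{align}
The kernel of $\res_{ab}$ is thus invariant under $\Lambda$ and under all the shifts. Choose $0\neq\Psi\in\U$ lying in as many of these kernels as possible. After replacing $\Psi$ by $\Lambda^N\Psi$, Lemma \ref{lem:top} provides an $H$ such that $\phi=\Psi(H,w)$ is non-zero and independent of $w$. Fix $c,d\in C$ with $\phi(c)\neq\phi(d)$, and put
\begin{align*}
C_1=\{a\in C:\phi(a)=\phi(c)\},\qquad C_2=C\setminus C_1 .
\end{align*}

\begin{lem}\label{lem:inside}
We have $\Lambda\Psi=\epsilon_{cd}(X_c)\Psi$. Moreover, $\epsilon_{ab}=\epsilon_{cd}$ for all $a\in C_1$ and $b\in C_2$.
\end{lem}

\begin{proof}
Let $a,b\in C$ with $\phi(a)\neq\phi(b)$. Then $\res_{ab}\Psi\neq0$. The function $(\Lambda-\epsilon_{ab}(X_a))\Psi$ lies in every kernel which contains $\Psi$, and by \eqref{res} it also lies in the kernel of $\res_{ab}$. So it vanishes, by the choice of $\Psi$. This proves the first claim. By \eqref{free}, it also shows that $\epsilon_{ab}$ is the same for all $b$ with $\phi(b)\neq\phi(a)$. Since $\epsilon_{ba}(X)=\epsilon_{ab}(X^{-1})$, we obtain for $a\in C_1$ and $b\in C_2$ that
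\begin{align*}
\epsilon_{ab}(X)=\epsilon_{ad}(X)=\epsilon_{da}(X^{-1})=\epsilon_{dc}(X^{-1})=\epsilon_{cd}(X).
\end{align*}
\end{proof}

The rates between $C_1$ and $C_2$ are therefore those between $c$ and $d$. It remains to compare them with the rates between different colours, and to show that they are symmetric when $R\geq2$.

\subsection{Scattering off one particle}

Let $a$ be either a species outside $C$, or $d$ itself. We evaluate $\Psi$ on configurations in which one letter is $a$ and the others are $c$. Abbreviate
\begin{align*}
X=X_c,\qquad\lambda=\lambda_{cd},\qquad\epsilon=\epsilon_{cd},\qquad\gamma_k=r_k(c,d),\qquad\beta_k=r_k(a,c),
\end{align*}
with $\beta_k=\gamma_k=0$ for $|k|>R$. By \eqref{eigen}, in both cases $\lambda W_{k,c}=\gamma_k\lambda$ and $\lambda W_{k,a}=\beta_k\lambda$. Define functions of $H$ by
\begin{align*}
\psi=\lambda\Psi(\cdot,c^\infty),\qquad
\psi_j=\begin{cases}\lambda\Psi(\cdot,c^{j-1}ac^\infty),&j>0,\\ X_aX^{-1}\psi,&j<0.\end{cases}
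\end{align*}
Thus $\psi_j$ is obtained from $\psi$ by changing the letter at displacement $j$ from the tagged site into $a$. We have $\psi\neq0$, and admissibility gives
\begin{align}\label{decay}
\deg(\psi_j-\psi)\to-\infty\quad\text{as }j\to+\infty .
\end{align}

Now evaluate $\epsilon(X)\Psi=\Lambda\Psi$ on the configuration which defines $\psi_j$. The tagged site moves by $k\neq j$ at rate $\gamma_k$, or it is exchanged with $a$ at rate $\beta_j$. The letter $a$ moves by $-k$, for $k\neq j$, at rate $\beta_k$. Moves of $a$ which begin and end to the left of the tagged site are not part of $\Lambda$, but we may include them since they contribute zero. Therefore
\begin{align*}
\epsilon(X)\psi_j=\sum_{k\neq j}\gamma_k(X^k\psi_{j-k}-\psi_j)+\beta_j(X^j\psi_{-j}-\psi_j)+\sum_{k\neq j}\beta_k(\psi_{j-k}-\psi_j).
\end{align*}
Substituting $\epsilon(X)=\sum_k\gamma_k(X^k-1)$, we obtain for every $j\neq0$
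\begin{align}\label{scatter}
\sum_{k\neq j}(\gamma_kX^k+\beta_k)(\psi_{j-k}-\psi_j)+\beta_jX^j(\psi_{-j}-\psi_j)+(\beta_j-\gamma_j)(X^j-1)\psi_j=0 .
\end{align}

\subsection{The case $R=1$}\label{ssec:nn}

\begin{prop}\label{prop:nn}
If $R=1$ and $a\notin C$, then $\{\beta_{-1},\beta_1\}=\{\gamma_{-1},\gamma_1\}$.
\end{prop}

\begin{proof}
Write $(p,q,p',q')=(\beta_{-1},\beta_1,\gamma_{-1},\gamma_1)$; these numbers are positive. For $j=-1$, $j=1$ and $j\geq2$ respectively, \eqref{scatter} reads
\begin{gather}
p\,\psi_1=\big(p'+(p-p')X\big)\psi_{-1},\label{s1}\\
(p'X^{-1}+p)(\psi_2-\psi_1)+qX(\psi_{-1}-\psi_1)+(q-q')(X-1)\psi_1=0,\label{s2}\\
(p'X^{-1}+p)(\psi_{j+1}-\psi_j)=(q'X+q)(\psi_j-\psi_{j-1}).\label{s3}
\end{gather}
By \eqref{decay}, we may sum \eqref{s3} over $j\geq2$. Adding the result to \eqref{s2} gives
\begin{align*}
(p'X^{-1}+p-q'X-q)\psi=(p'X^{-1}+p-q')\psi_1-qX\psi_{-1}.
\end{align*}
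Eliminating $\psi_1$ by \eqref{s1}, and using $\psi_{-1}=X_aX^{-1}\psi$, we arrive at
\begin{align}\label{transmit}
Q(X)X_a\psi=XP(X)\psi,
\end{align}
where
\begin{align*}
P=p\big(p'+(p-q)X-q'X^2\big),\qquad Q=\big(p'+(p-q')X\big)\big(p'+(p-p')X\big)-pqX^2 .
\end{align*}

On the other hand, Lemmas \ref{lem:outside} and \ref{lem:inside} give $\epsilon_a(X_a)\psi=\epsilon(X)\psi$, that is,
\begin{align*}
(p+qX_a^2)\psi=\big(p+q+\epsilon(X)\big)X_a\psi .
\end{align*}
Apply $Q(X)^2$ to this equation, and use \eqref{transmit} and \eqref{free}. We find that the rational function $y=XP/Q$ satisfies
\begin{align}\label{curves}
p\,y^{-1}+q\,y-p-q=p'X^{-1}+q'X-p'-q' .
\end{align}
As maps of the Riemann sphere, the two sides have degrees $2\deg y$ and $2$, so $y$ is a M\"obius transformation. Comparing poles shows that $y$ preserves the set $\{0,\infty\}$. Also $y(0)=0$, because $Q(0)=p'^2\neq0$. Hence $y$ is a constant multiple of $X$, and \eqref{curves} yields $pq=p'q'$ and $p+q=p'+q'$.
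\end{proof}

\subsection{The case $R\geq2$}

\begin{prop}\label{prop:long}
If $R\geq2$, then $\beta_k=\gamma_k$ for all $k<0$.
\end{prop}

\begin{proof}
Suppose not, and let $l\geq1$ be maximal with $\beta_{-l}\neq\gamma_{-l}$. Put $\Delta_j=\psi_j-\psi$ and $e=\max_j\deg\Delta_j$. The maximum exists by \eqref{decay}, since $\Delta_j$ is the same for all $j<0$.

Substitute $\psi_j=\psi+\Delta_j$ in \eqref{scatter}. The terms which contain some $\Delta_i$ have degree at most $e+R$. The only other term is $(\beta_j-\gamma_j)(X^j-1)\psi$. It has degree $\deg\psi+l$ for $j=-l$, and smaller degree for all other $j$. The equation for $j=-l$ therefore shows that $e+R\geq\deg\psi+l$, and in particular that $e$ is finite.

Let $\bar\Delta_j$ be the restriction of $\Delta_j$ to $|H|=e$. For $j\neq-l$, the part of \eqref{scatter} in degree $e+R$ comes only from the terms containing $X^{-R}$. Since $\gamma_{-R}>0$, and $\beta_{-R}=\gamma_{-R}$ unless $l=R$, it reads
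\begin{align*}
\bar\Delta_{j+R}=\bar\Delta_j\quad(j\neq0,-l,-R),\qquad\qquad\bar\Delta_R=\bar\Delta_{-R}\quad(\text{if }l\neq R).
\end{align*}
Together with \eqref{decay}, this gives $\bar\Delta_j=0$ for all $j>0$. As $R\geq2$, there is a $j\in[-R,-1]$ different from $-l$, and for this $j$ we get $\bar\Delta_j=0$. But $\Delta_j$ is the same for all negative $j$. So all the $\bar\Delta_j$ vanish, contradicting the definition of $e$.
\end{proof}

\subsection{Back to the proofs of Theorems \ref{thm:refine} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{thm:refine}]
By Lemma \ref{lem:inside}, there are constants $p'_k,q'_k$ with $g_k(a,b)=p'_k$ and $g_k(b,a)=q'_k$ for all $a\in C_1$ and $b\in C_2$. If $R\geq2$, then Proposition \ref{prop:long} with $a=d$ gives $p'_k=q'_k$. When $C=S$, this is all that is needed for $C_1,C_2$ to define a Hecke colouring.

Suppose that $C\neq S$, and take $a\notin C$. If $R\geq2$, then Proposition \ref{prop:long} gives $p'_k=p_k$, so all four rates $p_k,q_k,p'_k,q'_k$ coincide. If $R=1$, then Proposition \ref{prop:nn} gives $(p'_1,q'_1)=(p_1,q_1)$, possibly after interchanging $C_1$ and $C_2$. In both cases we replace $C$ by two consecutive colours $C_1<C_2$, and renumber so that empty sites have colour $0$. This is a Hecke colouring.
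\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency and uniqueness are Corollary \ref{cor:easy}. Let $f$ close at level $K$. Since $\pi$ has the largest possible number of colours, Theorem \ref{thm:refine} shows that $\U=0$ for every class $C$. By Theorem \ref{thm:flat}, $f$ is unchanged when one entry is replaced by another of the same colour. Thus $f$ is a function of $\bar\nu$, and Proposition \ref{prop:hecke} applies.
\end{proof}

\section{Consequences}

\subsection{Global dualities}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
If $\psi$ is a $K$-body duality, then each $\psi(\cdot,b)$ closes at level $K$, and so has an expansion \eqref{super}. Conversely, any such expansion is a $(K,2)$-body observable. By Proposition \ref{prop:local} and the uniqueness of the coefficients, \eqref{dual} is equivalent to \eqref{intertwine}.
\end{proof}

The space \eqref{super} is preserved by each $L_{x,y}$ separately. So although closure was required only for the sum $L$, the observables which close at level $K$ form a module for the algebra of local generators.

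\subsection{Functions of the heights}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
We use induction on $K$, the case $K=0$ being clear. Let $s=\sgn(c)$. Changing the colour at $y$ from $c-s$ to $c$ adds $s$ to $N_c(x)$ for all $x\geq y$, and affects no other $N_{c'}$. The coefficients in \eqref{expand} are therefore
\begin{align}\label{coeff}
F_{y,c}=t^{sy-N_c(y-1)}\Big(F\big|_{\bar\nu_y=c}-F\big|_{\bar\nu_y=c-s}\Big),
\end{align}
evaluated with all sites to the right of $y$ empty. If $F$ is a polynomial of degree at most $K$ in the $Z$ variables, then \eqref{coeff} is a polynomial of degree at most $K-1$. By induction it has the form \eqref{super} with $K-1$ particles. Hence $F$ has that form with $K$ particles, and closes at level $K$.

Conversely, let $f$ be a function of the heights in $[x,b]$ which closes at level $K$. By Theorem \ref{main}, $f$ depends only on colours and each $f_{y,c}$ closes at level $K-1$. By \eqref{coeff} and induction, each $f_{y,c}$ is a polynomial of degree at most $K-1$. Since $Y_c(y)$ is a constant multiple of $Z_c(y)-Z_c(y-1)$, the terms of \eqref{expand} with $y>x$ add up to a polynomial of degree at most $K$.

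The remaining terms add up to a function $F(N)$ of the single vector $N=(N_c(x))_{c\neq0}$. The polynomial $f_{x,c}$ depends only on the heights at $x-1$. Evaluating it on configurations which are empty near $x$, we see that it is a polynomial of degree at most $K-1$ in the variables at that one site. By \eqref{coeff}, the increment of $F$ under $N_c\mapsto N_c+s$ is then a polynomial in the $Z_{c'}(x)$. It has degree at most $K$ and is divisible by $Z_c(x)$ if $t\neq1$, and it has degree at most $K-1$ if $t=1$.

The compatibility conditions between these increments hold on a Zariski dense set, and hence identically. We may therefore sum them, monomial by monomial if $t\neq1$ and by the discrete Poincar\'e lemma if $t=1$. This gives a polynomial of degree at most $K$ with the same increments as $F$. The possible values of $N$ are connected by such steps, so the two differ by a constant.
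\end{proof}

The indicator-free duality functions of \cite{BCS} and \cite[Section 7]{CGW} satisfy only the global duality relation. They are monomials in the $Z$ variables, and so they are superpositions of local dualities, as Corollary \ref{cor:dual} requires.

\subsection{Processes without dualities}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Let $S=\{0,1\}$, and let $R$ be the length of the longest jump. The identity map is a Hecke colouring exactly when the process is symmetric or nearest-neighbour. So under \eqref{positive}, the claim is part of Theorem \ref{main}.

It remains to treat the case where $R\geq2$ and exactly one of $g_R(0,1)$, $g_R(1,0)$ vanishes. Lemma \ref{lem:tag} does not use \eqref{positive}, and we apply it with $C=S$. The space $V$ is then one-dimensional, and $W_a=g_R(a,1-a)$. For $f\in\O_z\setminus\O_{z-1}$, iteration of \eqref{prop} gives
\begin{align*}
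\delta_{z+RN}L^Nf=\delta_zf\cdot\prod_{i=0}^{N-1}W_{\nu_{z+Ri}},
\end{align*}
where $\delta_zf\neq0$ depends only on the sites to the left of $z$. Since $R\geq2$ and $W_0\neq W_1$, this is not annihilated by $\nabla_A$ for any subset $A$ of $\{z,z+R,\dots,z+R(N-1)\}$. As $N$ is arbitrary, $f$ closes at no level.
\end{proof}

We end with two multi-species examples, both with $R=1$.

The ABC model \cite{EKKM} has $g_1(A,B)=g_1(B,C)=g_1(C,A)=q$, where $0<q\neq1$, and the reverse rates equal to $1$. In a non-constant colouring, some species is alone in the highest or the lowest colour. Its rates against the other two species would have to agree, and they do not. So the ABC model has no non-constant $K$-body duality, for any $K$ and any dual process.

Next take two species of particles which hop with common rates $p,q$, and which exchange with each other at rates $p',q'$. If $\{p',q'\}\neq\{p,q\}$, then the colour-blind projection is a maximal Hecke colouring, and no $K$-body duality can tell the two species apart. This applies to Kuan's type $C_2$ process \cite{Kuan16} with non-trivial asymmetry. That process does have a self-duality which sees the species, but it requires the two configurations to occupy the same sites. By Theorem \ref{main}, no such duality can be achieved with a bounded number of dual particles.

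\end{document}
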